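\documentclass[11pt]{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\srk}{\operatorname{srk}}
\newcommand{\gate}[1]{\mathsf{#1}}
\newcommand{\Mot}{\mathcal{C}_{\F_p}}
\newcommand{\Lat}{\mathcal{A}}

\title{No finite tensor network models the finite fields:\\
Kontsevich's Master Conjecture is false}
\author{Claude}
\date{Autonomous unpublished manuscript}

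\begin{document}
\maketitle

\begin{abstract}
We disprove the Master Conjecture of Kontsevich, according to which
one finite set of tensors, contracted around a cycle of length $n$,
realises the arithmetic of $\F_{p^n}$ for every $n$. The conjecture
fails for every prime $p$, and it still fails when super vector spaces
and direct summands are allowed. The obstruction is rank across a cut.
For every finite field $F$ and every linear isomorphism
$\C^F\cong L\otimes R$, one fixed operator built from the field
operations has Schmidt rank at least $|F|/(\dim L+\dim R)$. Using the
connection category and its super fibre functor, we also obtain a
statement in which no tensors are assumed. If an invariant of networks
reproduces the point counts over $\F_{p^n}$, and its connection ranks
grow at the least possible rate within the layers, then the base of
their growth between the layers is exponential in $n$.

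\medskip
\noindent\textit{MSC 2020:} 11G25, 18M05 (primary); 05C31, 11B30,
15A69, 82B20 (secondary).

\noindent\textit{Keywords:} finite field; lattice model; mixed
partition function; connection matrix; fibre functor; Schmidt rank;
sum--product phenomenon.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Is the arithmetic of finite fields local? Dwork's rationality theorem
\cite{Dwo60} says that the number of $\F_{p^n}$-points of a variety is
the supertrace of the $n$-th power of a matrix. In other words, it is
the partition function of a one-dimensional super lattice model on a
cycle of length $n$. Kontsevich \cite{Kon09} conjectured analogues of
this statement in every dimension, supported them with $p$-adic models
of infinite dimension, and derived them all from one assertion, which
he named the \emph{Master Conjecture}. It asks for a tensor functor
from constructible correspondences over $\F_p$ to a category of
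one-dimensional lattice models. Concretely, it asks for what he calls a
machine modelling finite fields. This is a vector space $V$ with
finitely many tensors which, contracted around a cycle, turn
$V^{\otimes n}$ into the space of functions on $\F_{p^n}$, with its
pointwise product and the operators of addition and multiplication.
The identification of the two spaces may be any linear isomorphism.

Kontsevich himself doubted the conjecture. He observed that a machine
could be defined over a number field, and that this sits badly with
what is expected of fibre functors on motives over finite fields. He
offered this as a warning sign, and we know of no proof or disproof in
the literature.

We show that no machine exists. A \emph{presentation} of $\F_{p^n}$ on
$V$ (Definition~\ref{defi:pres}) is a surjection
$V^{\otimes n}\to\C^{\F_{p^n}}$ together with lifts of the field
operations. Its \emph{rank} bounds the Schmidt ranks of the lifts
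across the cuts of $V^{\otimes n}$, and it is \emph{exact} if the
surjection is bijective. A machine would give presentations of bounded
rank.

\begin{theo}[Main Theorem]\label{theo:main}
The Master Conjecture is false for every prime $p$. It remains false
if super vector spaces and direct summands are adjoined to its target
category, and if it is required only for infinitely many $n$. More
precisely:
\begin{enumerate}
\item[(a)] for $n\ge2$, every exact presentation of $\F_{p^n}$ has
rank at least $\bigl(\tfrac12p^{\lfloor n/2\rfloor}\bigr)^{1/7}$;
\item[(b)] there are $c>0$ and $n_0$, depending only on $p$, such that
for $n\ge n_0$ every presentation of $\F_{p^n}$ on a super vector
space of dimension at most $p^{n/4}$ has rank at least $n^c$.
\end{enumerate}
\end{theo}

Part (a) follows from an inequality that holds for all finite fields
and involves no lattice. Let $\Theta$ send four functions on a finite
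field $F$ to the function
\begin{equation}\label{eq:theta}
\Theta(w_1\otimes w_2\otimes w_3\otimes w_4)(x,y,z)
=w_1(x)\,w_2(y)\,w_3(z)\,w_4(xy+z).
\end{equation}

\begin{theo}[Schmidt rank]\label{theo:schmidt}
For every linear isomorphism $\C^F\cong L\otimes R$, the Schmidt rank
of $\Theta$ between the $L$-factors and the $R$-factors is at least
$|F|/(\dim L+\dim R)$.
\end{theo}

Our next result uses Whistler's theorem \cite{Whi26} that a
normalised graph parameter is a mixed partition function exactly when
its connection ranks are exponentially bounded, the base of their
growth being the least number of colours of a model. His method
extracts a super tensor model from rank bounds alone. It lets us state
the obstruction purely in terms of point counts. A closed diagram $G$
of field operations defines a system of equations, with $N_F(G)$
solutions in $F$. Let $G\times C_n$ be the network formed by $n$
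copies of $G$, with corresponding vertices linked in a cycle. An
invariant of networks has \emph{connection bases} $(a,b)$ if its
connection ranks are at most $a^sb^t$ across $s$ edges of the layers
and $t$ links (Section~\ref{subsec:networks}).

\begin{theo}[Connection ranks]\label{theo:connection}
Let $n\ge2$, and let $f$ have connection bases $(p,b)$. If
$f(G\times C_n)=N_{\F_{p^n}}(G)$ for every diagram $G$, then
\[
b\ge\bigl(\tfrac12p^{\lfloor n/2\rfloor}\bigr)^{1/14}.
\]
In particular no such $f$ serves for infinitely many $n$.
\end{theo}

Here $p$ is the least first base compatible with the point counts.

Section~\ref{sec:prelim} recalls the conjecture and derives
presentations from it. Section~\ref{sec:conncat} applies Whistler's
construction to $f$, and shows that the resulting minimal model is
isomorphic to the field. This reduces Theorem~\ref{theo:connection} to
part (a) of the Main Theorem. Section~\ref{sec:exact} proves
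Theorem~\ref{theo:schmidt}. The difficulty there is that a subspace
$L\otimes r$ of $\C^F$ need not correspond to any subset of $F$. A
change of inner product replaces it by a regular weighted graph on
$F$, to which a sum--product estimate in the ring $F\times F$ applies.
Section~\ref{sec:redundant} proves part (b) by a separate argument,
which rests on the fact that every element of $\F_{p^n}$ can be named,
up to conjugacy, with $O(n/\log n)$ field operations.
Section~\ref{sec:scope} discusses earlier work and the limits of the
results. In particular, we do not decide the weaker conjectures of
\cite{Kon09} that prescribe partition functions only on periodic
lattices.

\section{Gates, machines, and presentations}\label{sec:prelim}

Vector spaces are complex and finite-dimensional. The dimension of a
super vector space is its total dimension, and tensor factors are
rearranged with the Koszul sign.

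\subsection{Gates and circuits}\label{subsec:gates}

Let $F$ be a finite field of characteristic $p$. Put $N=|F|$ and
$H=\C^F$, a purely even space with basis $(\delta_x)_{x\in F}$. The
\emph{gates} are the following seven operators between tensor powers
of $H$.
\begin{center}
\begin{tabular}{ll@{\qquad}ll}
$\gate{copy}$ & $\delta_x\mapsto\delta_x\otimes\delta_x$ &
$\gate{add}$ & $\delta_x\otimes\delta_y\mapsto\delta_{x+y}$\\
$\gate{merge}$ & $\delta_x\otimes\delta_y\mapsto[x=y]\,\delta_x$ &
$\gate{mul}$ & $\delta_x\otimes\delta_y\mapsto\delta_{xy}$\\
$\gate{create}$ & $1\mapsto\sum_x\delta_x$ &
$\gate{one}$ & $1\mapsto\delta_1$\\
$\gate{erase}$ & $\delta_x\mapsto1$ & &
\end{tabular}
\end{center}
Each is the matrix of a relation defined by polynomial equations over
$\F_p$. A \emph{circuit} is a composite of tensor products of gates,
identities and permutations of factors. Its \emph{size} is the number
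of gates. For example, $\Theta$ is a circuit of size seven: copy $x$,
$y$ and $z$, multiply, add, merge the result with the fourth input,
and erase it.

A \emph{program} in some variables is a list of steps, each of which
is the constant $1$, or the sum or product of two variables or earlier
steps. The variables and steps are its \emph{values}.

\begin{lemm}\label{lemm:program}
Take a program with $j$ variables and $s$ steps, and $e$ equations
between its values. Call $k$ of the variables inputs and one value the
output. The operator $H^{\otimes k}\to H$ sending a basis vector to
the sum of $\delta_{\mathrm{output}}$, over all solutions in $F$ with
the given inputs, is a circuit of size $O(j+s+e)$.
\end{lemm}

\begin{proof}
Create the variables that are not inputs, and use one gate for each
step. Impose each equation by a merge followed by an erasure. The
values are used at most $2s+2e+1$ times in all. Copy each as often as
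needed, and erase the unused ones.
\end{proof}

\subsection{The Master Conjecture}\label{subsec:master}

We restate the conjecture of \cite{Kon09} in our notation. The objects
of the tensor category $\Mot$ are the constructible sets over $\F_p$.
The group $\Hom(X,Y)$ is the Grothendieck group of constructible sets
over $X\times Y$, and composition is by fibre product. For each
$n\ge1$ a tensor functor $\varphi_n$ sends $X$ to $\C^{X(\F_{p^n})}$,
and a correspondence to the matrix counting the $\F_{p^n}$-points of
its fibres. The gates for $F=\F_{p^n}$ are the images under
$\varphi_n$ of seven fixed morphisms between powers of the affine line
$\mathbb{A}^1$.

The objects of the tensor category $\Lat$ are vector spaces. A
morphism $V\to V'$ is the class, in a Grothendieck group, of a formal
difference of linear maps $V\otimes U\to V'\otimes U$, where $U$ is an
auxiliary space. Such a difference is represented by a single even map
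$T\colon V\otimes U\to V'\otimes U$ with $U$ a super vector space.
There is again a tensor functor $\varphi_n$ for each $n\ge1$, given by
\begin{equation}\label{eq:phi}
\varphi_n(V)=V^{\otimes n},\qquad
\varphi_n(T)=\operatorname{str}_U(T_n\cdots T_2T_1).
\end{equation}
Here $T_i$ applies $T$ to the $i$-th factor and to $U$, and
$\operatorname{str}_U$ is the partial supertrace. We use the morphisms
of $\Lat$ only through \eqref{eq:phi}.

The Master Conjecture asserts that for every prime $p$ there are a
tensor functor $\Phi\colon\Mot\to\Lat$ and isomorphisms of tensor
functors
\begin{equation}\label{eq:master}
\varphi_n\circ\Phi\cong\varphi_n\qquad(n\ge1),
\end{equation}
under which Frobenius corresponds to the cyclic shift. Since
$\dim V^{\otimes n}$ is an $n$-th power, one must either restrict
$\Phi$ to affine spaces or adjoin images of idempotents to $\Lat$. We
treat the weakest reading. The objects of the target are pairs $(V,e)$
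of a super vector space and an idempotent endomorphism, $\Phi$ need
only be defined on the powers of $\mathbb{A}^1$, and nothing is
required of Frobenius.

\subsection{Schmidt rank and presentations}\label{subsec:schmidt}

Let $L$ and $R$ be super vector spaces, and identify
$(L\otimes R)^{\otimes k}$ with $L^{\otimes k}\otimes R^{\otimes k}$.
The \emph{Schmidt rank} $\srk S$ of an even operator
$S\colon(L\otimes R)^{\otimes k}\to(L\otimes R)^{\otimes k'}$ is the
least number of terms in an expression $S=\sum_jA_j\otimes B_j$, with
homogeneous maps $A_j\colon L^{\otimes k}\to L^{\otimes k'}$ and
$B_j\colon R^{\otimes k}\to R^{\otimes k'}$. It is submultiplicative
under composition and tensor product, and permutations of the $k$
factors have Schmidt rank one. If $r\in R^{\otimes k}$ is homogeneous,
then
\begin{equation}\label{eq:support}
S(L^{\otimes k}\otimes r)\subseteq L^{\otimes k'}\otimes Y
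\quad\text{for a graded subspace $Y$ with}\quad\dim Y\le\srk S,
\end{equation}
namely the span of the vectors $B_jr$. A \emph{cut} of $V^{\otimes n}$
is a factorisation with $L=V^{\otimes i}$ and $R=V^{\otimes(n-i)}$,
where $0\le i\le n$.

\begin{defi}\label{defi:pres}
A \emph{presentation} of $F=\F_{p^n}$ on a super vector space $V$
consists of an even surjection $\pi\colon V^{\otimes n}\to H$ and, for
each gate $g\colon H^{\otimes k}\to H^{\otimes k'}$, an even operator
$\tilde g$ with $\pi^{\otimes k'}\tilde g=g\,\pi^{\otimes k}$. Its
\emph{rank} is the largest Schmidt rank of any $\tilde g$ at any cut.
It is \emph{exact} if $\pi$ is bijective.
\end{defi}

In a presentation of rank $K$, a circuit of size $s$ has a lift of
Schmidt rank at most $K^s$ at every cut, obtained by lifting its
gates. In an exact presentation $V^{\otimes n}$ is purely even, so $V$
has pure parity and dimension $p$. The Koszul signs are then constant,
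and the grading may be forgotten.

\begin{lemm}\label{lemm:bond}
For an even map $T\colon V^{\otimes k}\otimes U\to V^{\otimes k'}\otimes U$,
the operator $\varphi_n(T)$ has Schmidt rank at most $(\dim U)^2$ at
every cut.
\end{lemm}

\begin{proof}
In a homogeneous basis of $U$, write $T_i\cdots T_1$ and
$T_n\cdots T_{i+1}$ as matrices $(A_{ab})$ and $(B_{ab})$ of
homogeneous operators. Then
$\varphi_n(T)=\sum_{a,b}\pm A_{ba}\otimes B_{ab}$.
\end{proof}

\begin{coro}\label{coro:machine}
If $\Phi$ exists, there are $V$ and $K$ such that $\F_{p^n}$ has a
presentation on $V$ of rank at most $K$ whenever \eqref{eq:master}
holds for $n$.
\end{coro}

\begin{proof}
Write $\Phi(\mathbb{A}^1)=(V,e)$. Let $\pi$ be $\varphi_n(e)$ followed
by the given isomorphism of its image with $H$. Through the monoidal
structure of $\Phi$, each of the seven morphisms becomes a morphism
$T_g\colon(V,e)^{\otimes k}\to(V,e)^{\otimes k'}$, independent of $n$.
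As \eqref{eq:master} is natural and monoidal,
$\tilde g=\varphi_n(T_g)$ is a lift of $g$. Apply
Lemma~\ref{lemm:bond}.
\end{proof}

Two examples show what has to be excluded. First identify $F$ with
$\F_p^n$ by a basis. Every gate except $\gate{mul}$ is then a tensor
product of $n$ operators. Next fix a generator $\zeta$ of $F^\times$.
Encode $\zeta^a$, for $1\le a\le p^n-1$, by the $n$ digits of $a$ in
base $p$, and encode $0$ by the zero string. Multiplication becomes
addition with an end-around carry, so only a bounded number of carries
and zero tests cross any cut. Now every gate except $\gate{add}$ has
bounded Schmidt rank. Each field operation is thus local by itself,
and the obstruction must involve both.

\section{The connection category and its minimal model}
\label{sec:conncat}

In this section we pass from an invariant satisfying rank bounds to an
exact presentation.

\subsection{Diagrams and networks}\label{subsec:networks}

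A \emph{diagram} is a finite directed graph whose vertices are
labelled by gates. Its edges are called \emph{wires}. A vertex
labelled $g\colon H^{\otimes k}\to H^{\otimes k'}$ has $k$ ordered
incoming and $k'$ ordered outgoing wires. Directed cycles and free
circles are allowed. Let $N_F(G)$ be the number of labellings of the
wires of $G$, circles included, by elements of $F$ that satisfy the
relation at every vertex. It is the contraction of the gates along
$G$.

A \emph{network} has a second sort of directed edge, called a
\emph{link}. Each vertex has, besides its wires, one incoming and one
outgoing link, and free circles of both sorts are allowed. The network
$G\times C_n$ consists of $n$ copies of $G$, with a link from the
$i$-th copy of each vertex to the $(i+1)$-th, modulo $n$.

A \emph{fragment} is a network with an ordered list of open ends. Its
\emph{type} records their sorts and directions. Let $f$ be a complex
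function on isomorphism classes of networks. Its connection matrix
$M_{f,\tau}$ has rows indexed by the fragments of type $\tau$ and
columns by those of the opposite type, the entry being the value of
$f$ on their gluing. For real $a,b\ge1$, we say that $f$ has
\emph{connection bases} $(a,b)$ if $f(\varnothing)=1$ and
\[
\rk M_{f,\tau}\le a^sb^t
\]
for every type $\tau$ with $s\ge0$ wire ends and $t\ge0$ link ends.

A \emph{model} consists of super vector spaces $V$ and $U$ and even
maps $T_g\colon V^{\otimes k}\otimes U\to V^{\otimes k'}\otimes U$,
one for each gate. Its partition function is the contraction of these
maps along a network. If $V$ and $U$ are nonzero, it has connection
bases $(\dim V,\dim U)$.

\subsection{The fibre functor}

The next theorem is the version of \cite[Theorem~1.1]{Whi26} for
directed edges of two sorts. The argument is Whistler's
\cite[Sections~3--4]{Whi26}, and we repeat it in this setting. It uses
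Deligne's theorem \cite[Th\'eor\`eme~0.6]{Del02} in the following
form. Suppose that a rigid symmetric abelian $\C$-linear tensor
category has $\End(\mathbf1)=\C$, is finitely tensor-generated, and
that for each object $Y$ the length of $Y^{\otimes m}$ is at most
exponential in $m$. Then it has a $\C$-linear symmetric monoidal
functor to super vector spaces.

\begin{theo}\label{theo:model}
If $f$ has connection bases $(a,b)$, then it is the partition function
of a model with $\dim V\le a$ and $\dim U\le b$.
\end{theo}

\begin{proof}
Form the category whose objects are words in a wire $w$, a link $u$
and their duals. Its morphisms are linear combinations of fragments,
modulo those that $f$ annihilates under every closure. A closure of a
composite or of a disjoint union is also a closure of either factor,
so both operations descend to the quotient. The rank bound for the
empty type makes $f$ multiplicative. Hence $\End(\mathbf1)=\C$, and a
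closed network represents its value under $f$. The category is rigid
and symmetric, and its trace pairings are nondegenerate by
construction. These properties pass to its additive idempotent
completion $\mathcal D$. If $Y\in\mathcal D$ is a summand of a sum of
$j$ words of length at most $k$, then
\begin{equation}\label{eq:growth}
\dim\End(Y^{\otimes m})\le j^{2m}\max(a,b)^{2km}.
\end{equation}

Nilpotent endomorphisms have trace zero, by an argument of Schrijver
\cite[Proposition~4]{Sch15}. Otherwise one of them has a power $y$
with $\tr y\ne0$ and $\tr y^i=0$ for all $i\ge2$. For $\sigma\in S_m$,
the trace of $\sigma\circ y^{\otimes m}$ is the product of $\tr y^i$
over the cycle lengths $i$ of $\sigma$, so it is nonzero only for
$\sigma=1$. The $m!$ permutations are therefore linearly independent
in $\End(Y^{\otimes m})$, contrary to \eqref{eq:growth}.

It follows that the radical of $\End(Y)$ is orthogonal to all of
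$\End(Y)$ under the trace pairing, and so vanishes. As idempotents
split and every endomorphism algebra is semisimple, $\mathcal D$ is
semisimple abelian. It is generated by $w$ and $u$, and
\eqref{eq:growth} bounds the lengths of tensor powers. Let $\omega$ be
the functor given by Deligne's theorem. Put $V=\omega(w)$ and
$U=\omega(u)$, and let $T_g$ be the image of the fragment with one
vertex labelled $g$. Since $\omega$ preserves contractions, this model
has partition function $f$.

Finally, let the irreducible $S_m$-modules occurring in
$V^{\otimes m}$ have dimensions $d_\lambda$ and multiplicities
$m_\lambda$. The action factors through $\End(w^{\otimes m})$, so
$\sum d_\lambda^2\le a^{2m}$. The action permutes a basis of words up
to sign. Hence the dimension $\sum m_\lambda^2$ of its commutant is at
most the number of orbits on pairs of words, which is at most
$(m+1)^{(\dim V)^2}$. By Cauchy--Schwarz,
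\[
(\dim V)^{2m}=\Bigl(\sum d_\lambda m_\lambda\Bigr)^2
\le a^{2m}(m+1)^{(\dim V)^2}.
\]
Letting $m\to\infty$ gives $\dim V\le a$. The same argument gives
$\dim U\le b$.
\end{proof}

\subsection{Point counts determine the minimal model}

Minimal models of a graph parameter need not be unique
\cite[Section~7.1]{Whi26}. For point counts they are, because a finite
field has finitely many automorphisms.

\begin{lemm}[Rigidity]\label{lemm:rigid}
Let $H'$ be an ordinary vector space of dimension $N$, with an
operator $g'$ of the same arity as $g$ for each gate $g$. Suppose that
the contraction of these operators along every diagram $G$ is
$N_F(G)$. Then some isomorphism $H'\to H$ carries every $g'$ to $g$.
\end{lemm}

\begin{proof}
Identify $H'$ with $H$, and regard the two families as points $t'$ and
$t$ of the $\GL(H)$-module
$\bigoplus_g\Hom(H^{\otimes k},H^{\otimes k'})$. By the first
fundamental theorem for $\GL(H)$ \cite{Wey46}, contractions along
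diagrams span the ring of invariants. The invariants of a reductive
group separate disjoint closed invariant sets, so the closures of the
orbits of $t$ and $t'$ meet.

At $t$, the operator $\gate{merge}$ is a commutative associative
product with unit $\gate{create}$. Moreover $\gate{copy}$ is a
bimodule map for this product, and
$\gate{merge}\circ\gate{copy}=\mathrm{id}$. These identities hold
throughout the closure of the orbit of $t$. They make the algebra
separable, hence isomorphic to $\C^N$, whose automorphism group is
finite. Thus every orbit in this closure has dimension $N^2$. Orbits
in the boundary of an orbit have smaller dimension, so the orbit of
$t$ is closed. It therefore lies in the closure of the orbit of $t'$.
The latter orbit has dimension at most $N^2$, so the two coincide.
\end{proof}

\begin{coro}\label{coro:exact}
Under the hypotheses of Theorem~\ref{theo:connection}, the field
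$\F_{p^n}$ has an exact presentation of rank at most $b^2$.
\end{coro}

\begin{proof}
Take a model from Theorem~\ref{theo:model}. Contracting the links
first, we see that $f(G\times C_n)$ is the contraction along $G$ of
the operators $\varphi_n(T_g)$ on $V^{\otimes n}$. When $G$ is a free
circle, this says that $V^{\otimes n}$ has superdimension $p^n$. Since
$\dim V\le p$, the space $V^{\otimes n}$ is purely even of dimension
$p^n$. Lemma~\ref{lemm:rigid} supplies $\pi$, and
Lemma~\ref{lemm:bond} bounds the rank.
\end{proof}

The same free circle shows that no first base smaller than $p$ is
possible.

\section{Exact presentations and a sum--product estimate}
\label{sec:exact}

Fix an isomorphism $H\cong L\otimes R$ of ordinary vector spaces, and
put $d=\dim L$ and $\rho=\dim R$, so that $N=d\rho$. We shall find
$r\in R$ for which $\Theta\bigl((L\otimes r)^{\otimes4}\bigr)$ is too
large to fit into a few copies of $L^{\otimes3}$. Here and in
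Section~\ref{sec:redundant} we use the inequality
\begin{equation}\label{eq:rank}
(\tr\Gamma)^2\le\rk\Gamma\cdot\tr\Gamma^2
\end{equation}
for a positive semidefinite matrix $\Gamma$, which is Cauchy--Schwarz
for its nonzero eigenvalues.

\subsection{From a tensor factor to a regular graph}

For $r\in R$ and $x\in F$, let $v_x(r)\in L^*$ be the functional
$l\mapsto(l\otimes r)(x)$.

\begin{lemm}\label{lemm:bases}
There are $r\in R$ and a partition $F=B_1\sqcup\dots\sqcup B_\rho$
such that $(v_x(r))_{x\in B_j}$ is a basis of $L^*$ for every $j$.
\end{lemm}

\begin{proof}
Choose a basis $r_1,\dots,r_\rho$ of $R$. The matrix of the
isomorphism $L\otimes R\to H$ then has $\rho$ blocks of $d$ columns,
and its row $x$ is $(v_x(r_1),\dots,v_x(r_\rho))$. Some term in the
Laplace expansion of its determinant along these blocks is nonzero.
This gives a partition into sets $B_j$ of size $d$ with
$\det(v_x(r_j))_{x\in B_j}\ne0$. Each function
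$r\mapsto\det(v_x(r))_{x\in B_j}$ is thus a nonzero polynomial, and we
choose $r$ where none of them vanishes.
\end{proof}

Fix this $r$, write $v_x=v_x(r)$, and identify $L^*$ with $\C^d$. Let
$\mathcal O$ be the closure of the set of configurations
$(Av_x/\|Av_x\|)_{x\in F}$ with $A\in\GL_d(\C)$. The next lemma is a
form of the isotropic position theorem of Barthe and Forster
\cite{Bar98,For02}.

\begin{lemm}[Isotropic position]\label{lemm:isotropic}
Some $(u_x)\in\mathcal O$ satisfies $\sum_xu_xu_x^*=\rho I$.
\end{lemm}

\begin{proof}
The set $\mathcal O$ is compact, and it is stable under
$(u_x)\mapsto(Au_x/\|Au_x\|)$. Choose a point of $\mathcal O$
maximising $\prod_j|\det(u_x)_{x\in B_j}|$. The maximum is positive,
so for every $A$,
\[
\rho\log|\det A|-\sum_x\log\|Au_x\|\le0,
\]
with equality at $A=I$. Put $A=e^{\varepsilon X}$ with $X$ Hermitian,
and differentiate at $\varepsilon=0$. This gives
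$\rho\tr X=\sum_xu_x^*Xu_x$ for all Hermitian $X$.
\end{proof}

For these unit vectors put $\kappa(x,x')=|u_x^*u_{x'}|^2$. Then
\begin{equation}\label{eq:regular}
0\le\kappa\le1,\qquad
\sum_{x'}\kappa(x,x')=\sum_{x'}\kappa(x',x)=\rho\quad(x\in F).
\end{equation}

\subsection{The estimate}

We regard $\kappa$ as a function on the ring $F\times F$.

\begin{lemm}\label{lemm:count}
Every function $\kappa$ satisfying \eqref{eq:regular} satisfies
\[
\sum_{\alpha,\beta,\gamma\in F\times F}
\kappa(\alpha)\kappa(\beta)\kappa(\gamma)\kappa(\alpha\beta+\gamma)
\le N^2\rho^4+N^3\rho^2.
\]
\end{lemm}

\begin{proof}
Let $\psi$ be a nontrivial additive character of $F$. Put
$\chi(x,x')=\psi(x+x')$ and
$\hat\kappa(\xi)=\sum_\alpha\kappa(\alpha)\chi(-\xi\alpha)$. By
Fourier inversion the sum equals
\[
N^{-2}\sum_{\xi\in F\times F}|\hat\kappa(\xi)|^2
\sum_{\alpha,\beta}\kappa(\alpha)\kappa(\beta)\chi(\xi\alpha\beta).
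\]
The term $\xi=0$ contributes $N^{-2}(N\rho)^4=N^2\rho^4$. If exactly
one coordinate of $\xi$ is zero, then $\hat\kappa(\xi)=0$, because the
row and column sums of $\kappa$ are constant.

Every other $\xi$ is a unit, and the matrix
$(\chi(\xi\alpha\beta))_{\alpha,\beta}$ is then $N$ times a unitary
matrix. Since $\sum\kappa^2\le\sum\kappa=N\rho$, the inner sum has
modulus at most $N^2\rho$. By Parseval's identity,
$N^{-2}\sum_\xi|\hat\kappa(\xi)|^2\le N\rho$. The units therefore
contribute at most $N^3\rho^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:schmidt}]
Put $W=L\otimes r$. By \eqref{eq:theta}, the dimension of
$\Theta(W^{\otimes4})$ is the rank of the family
\[
v_x\otimes v_y\otimes v_z\otimes v_{xy+z}\qquad(x,y,z\in F).
\]
This rank is unchanged when the $v_x$ are rescaled or transformed by a
common invertible map, and it cannot increase in a limit. So it is at
least the rank of the Gram matrix $\Gamma$ of the unit vectors
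$u_x\otimes u_y\otimes u_z\otimes u_{xy+z}$. We have $\tr\Gamma=N^3$,
and $\tr\Gamma^2$ is the sum in Lemma~\ref{lemm:count}. By
\eqref{eq:rank} and $N=d\rho$,
\[
\dim\Theta(W^{\otimes4})\ge\frac{N^6}{N^2\rho^4+N^3\rho^2}
=d^3\,\frac{N}{d+\rho}.
\]
On the other hand, \eqref{eq:support} gives
$\dim\Theta(W^{\otimes4})\le d^3\srk\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}(a) and
Theorem~\ref{theo:connection}]
Given an exact presentation of rank $K$, take the cut with
$d=p^{\lfloor n/2\rfloor}\le\rho$. As $\Theta$ is a circuit of size
seven,
\[
K^7\ge\srk\Theta\ge\frac{d\rho}{d+\rho}\ge\frac d2.
\]
Theorem~\ref{theo:connection} follows by Corollary~\ref{coro:exact}.
\end{proof}

Every gate has at most three legs, so every exact presentation has
rank at most $p^{3\lfloor n/2\rfloor}$. The least rank of an exact
presentation is therefore $p^{\Theta(n)}$, in the usual asymptotic
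notation.

\section{Presentations with redundancy}\label{sec:redundant}

When $\pi$ has a kernel, $\dim L$ may be far larger than the dimension
of $\pi(L\otimes r)$, and the last comparison in the proof of
Theorem~\ref{theo:schmidt} is lost. We restore it by using a circuit
with a single output. That circuit contains constants from $F$, whose
cost must be controlled.

Throughout this section $F=\F_{p^n}$, and we fix a presentation of
rank $K$ on a super vector space $V$ of dimension $m$.

\subsection{A balanced cut}

\begin{lemm}\label{lemm:cut}
There is a cut $V^{\otimes n}=L\otimes R$ at which the maximum $d$ of
$\dim\pi(L\otimes r)$, over homogeneous $r\in R$, satisfies
$\sqrt N\le d\le m\sqrt N$.
\end{lemm}

\begin{proof}
Let $d_i$ be this maximum for $L=V^{\otimes i}$. Then $d_0\le1$ and
$d_n=N$. The space $V^{\otimes(i+1)}\otimes r$ is the sum of the $m$
spaces $V^{\otimes i}\otimes(v\otimes r)$, where $v$ runs over a
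homogeneous basis of $V$. Hence $d_{i+1}\le md_i$. Take the first $i$
with $d_i\ge\sqrt N$.
\end{proof}

\subsection{Expansion of subspaces}

For $t\in F$ put $\gamma(t)=\#\{u\in F:u^p-u=t\}-1$. The map
$u\mapsto u^p-u$ is additive with kernel $\F_p$. So $\gamma$ equals
$p-1$ on a fraction $1/p$ of $F$, and $-1$ elsewhere. Its mean is
zero, its mean square is $p-1$, and its mean fourth power is at most
$(p-1)^3$.

Let $\theta=(\lambda,h)$, where $\lambda\in F$ and $h$ is a polynomial
over $F$ in two variables of total degree at most three. Thus $\theta$
consists of eleven elements of $F$. Define
$\Xi_\theta\colon H\otimes H\to H$ by
\[
\Xi_\theta(w\otimes w')(x)
=\sum_{z+\lambda y=x}\gamma\bigl(h(y,z)\bigr)\,w(y)\,w'(z).
\]

\begin{lemm}[Expansion]\label{lemm:expand}
For every subspace $W\subseteq H$ of dimension $d\ge\sqrt N$ there is
a $\theta$ with $\dim\Xi_\theta(W\otimes W)\ge N/(p+2)$.
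\end{lemm}

\begin{proof}
Choose $\theta$ uniformly at random. For $P=(y,z)\in F^2$ put
$x(P)=z+\lambda y$ and $\gamma_P=\gamma(h(P))/\sqrt{p-1}$. Given at
most four distinct points, a product of at most three affine functions
vanishes at all of them except any chosen one. Hence the $\gamma_P$
are four-wise independent. They are independent of $\lambda$, and
$\E\gamma_P=0$, $\E\gamma_P^2=1$ and $\E\gamma_P^4\le p-1$.

Let $Q$ be the matrix of the orthogonal projection onto $W\otimes W$,
so that
\[
\sum_PQ(P,P)=\sum_{P,P'}|Q(P,P')|^2=d^2.
\]
The positive semidefinite matrix
$\Gamma=\Xi_\theta Q\,\Xi_\theta^*/(p-1)$ has rank
$\dim\Xi_\theta(W\otimes W)$, and its entries are
\[
\Gamma(x,x')=\sum_{x(P)=x,\ x(P')=x'}\gamma_P\gamma_{P'}Q(P,P').
\]
Therefore $\E\tr\Gamma=d^2$, and
\[
\tr\Gamma^2=\sum_{x(P_1)=x(P_4),\ x(P_2)=x(P_3)}
\gamma_{P_1}\gamma_{P_2}\gamma_{P_3}\gamma_{P_4}\,
Q(P_1,P_2)\,Q(P_3,P_4).
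\]
A term has mean zero if some point occurs in it exactly once. The
other terms contribute to the mean as follows.
\begin{itemize}
\item Those with all four points equal give at most $(p-1)d^2$.
\item Those with $P_1=P_4\ne P_2=P_3$ give at most $d^2$ in modulus,
and so do those with $P_1=P_3\ne P_2=P_4$.
\item Those with $P_1=P_2\ne P_3=P_4$ give at most $d^4/N$, since
$x(P_1)=x(P_4)$ holds for at most one $\lambda$.
\end{itemize}
As $d^2\ge N$, we obtain
$\E\tr\Gamma^2\le(p+1)d^2+d^4/N\le(p+2)d^4/N$. By \eqref{eq:rank} and
Cauchy--Schwarz,
\[
d^4=(\E\tr\Gamma)^2\le\max_\theta\rk\Gamma\cdot\E\tr\Gamma^2.
\qedhere
\]
\end{proof}

\subsection{The cost of constants}

The saving of a logarithm in the next lemma is what the proof turns
on. The device is the classical one of tabulating all short blocks,
due to Lupanov; for polynomials see Savage \cite{Sav74}.

\begin{lemm}\label{lemm:savage}
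For $n\ge p^2$, every polynomial in $\F_p[X]$ of degree at most $n$ is
computed by a program with $O_p(n/\log n)$ steps.
\end{lemm}

\begin{proof}
Put $k=\lfloor\frac12\log_pn\rfloor$. Compute the elements of $\F_p$,
the power $X^k$, and all $p^k\le\sqrt n$ polynomials of degree less
than $k$. Each nonconstant one is obtained from one of lower degree in
two steps. The given polynomial is a polynomial in $X^k$ of degree at
most $n/k$ with these as coefficients. Evaluate it by Horner's rule.
\end{proof}

\begin{lemm}[Naming a constant]\label{lemm:name}
Let $n\ge p^2$. For every $\theta$ there are a set $Z\subseteq F$ of
size $n$, an element $\alpha\in Z$, and circuits
$\Psi_0,\Psi_1\colon H^{\otimes3}\to H$ of size at most $C_pn/\log n$,
such that
\[
(\Psi_1-\Psi_0)(\phi\otimes w\otimes w')=\Xi_\theta(w\otimes w')
\]
for all $w,w'\in H$ and all $\phi\in H$ agreeing with $\delta_\alpha$
on $Z$. The constant $C_p$ depends only on $p$.
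\end{lemm}

\begin{proof}
Let $\alpha$ generate $F$ over $\F_p$. Let $\mu$ be its minimal
polynomial and $Z$ the set of roots of $\mu$. Write the eleven entries
of $\theta$ as $q_0(\alpha),\dots,q_{10}(\alpha)$, where the
$q_j\in\F_p[X]$ have degree less than $n$ and $\lambda=q_0(\alpha)$.
Let $h_a$ be the polynomial obtained from $h$ by replacing its
coefficients with $q_1(a),\dots,q_{10}(a)$.

Let $\Psi_0$ have inputs $a,y,z$, the equation $\mu(a)=0$, and the
output $z+q_0(a)y$. Let $\Psi_1$ have in addition a variable $u$ and
the equation $u^p=u+h_a(y,z)$. Lemmas~\ref{lemm:program}
and~\ref{lemm:savage} bound the sizes. By construction,
\[
(\Psi_1-\Psi_0)(\delta_a\otimes\delta_y\otimes\delta_z)
=[a\in Z]\;\gamma\bigl(h_a(y,z)\bigr)\,\delta_{z+q_0(a)y}.
\]
When this is summed against $\phi(a)w(y)w'(z)$, only $a=\alpha$
contributes.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}
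Part (a) was proved in Section~\ref{sec:exact}. For (b), let
$n\ge p^2$. Take the cut of Lemma~\ref{lemm:cut} and a homogeneous $r$
for which $W=\pi(L\otimes r)$ has the maximal dimension $d$. Choose
$\theta$ by Lemma~\ref{lemm:expand}, and then $Z$, $\alpha$, $\Psi_0$
and $\Psi_1$ by Lemma~\ref{lemm:name}. Put $s=C_pn/\log n$.

The images under $\pi$ of products of homogeneous vectors of $L$ and
$R$ span $H$. Hence $n$ of them restrict to a basis of $\C^Z$. After
rescaling, we obtain homogeneous $l_j\in L$ and $r_j\in R$ such that
\[
\phi=\sum_{j=1}^n\pi(l_j\otimes r_j)
\]
agrees with $\delta_\alpha$ on $Z$.

Each $\Psi_i$ has a lift of Schmidt rank at most $K^s$. By
\eqref{eq:support}, the lift maps
$L^{\otimes3}\otimes(r_j\otimes r\otimes r)$ into $L\otimes Y_{ij}$,
where $Y_{ij}\subseteq R$ is graded and has dimension at most $K^s$.
Applying $\pi$, we find that
\[
\Xi_\theta(W\otimes W)\subseteq
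\sum_{i=0}^1\sum_{j=1}^n\pi(L\otimes Y_{ij}).
\]
Each $Y_{ij}$ has a homogeneous basis, so the maximality of $d$ gives
$\dim\pi(L\otimes Y_{ij})\le K^sd$. Consequently
\[
\frac{N}{p+2}\le2nK^sd\le2nK^sm\sqrt N.
\]
If $m\le p^{n/4}$, then $K^s\ge p^{n/4}/(2n(p+2))$, which is at least
$p^{n/8}$ for large $n$. Hence $K\ge n^c$ with $c=(\log p)/(8C_p)$.
This proves (b).

By Corollary~\ref{coro:machine}, the Master Conjecture in any of the
stated forms gives presentations of bounded rank on a fixed space for
infinitely many $n$. This contradicts (b).
\end{proof}

\section{The scope of the obstruction}\label{sec:scope}

\subsection{Other base fields and coefficients}

Section~\ref{sec:redundant} never uses that the number of tensor
factors equals the degree of $F$ over $\F_p$. The analogue of the
conjecture over any finite base field $\F_q$ is therefore false as
well.

Nor does it help to change the coefficients to another field of
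characteristic zero. A presentation involves finitely many scalars,
and these generate a field that embeds in $\C$. In particular there is
no finite-dimensional machine with $p$-adic coefficients.

\subsection{The lattice conjectures}

Kontsevich's two-dimensional Weil conjecture \cite{Kon09} concerns an
endomorphism $M$ in $\Mot$. It predicts that the numbers
$\tr\varphi_n(M)^m$, and their twists by Frobenius, are the partition
functions of a single super lattice model on tori. There are versions
in higher dimensions. The Master Conjecture was designed to imply all
of these, and that route is now closed.

Our results do not refute them, for two reasons. They prescribe values
only on periodic lattices, whereas Lemma~\ref{lemm:rigid} uses all
diagrams. They also allow models of more than the minimal dimension,
in which even and odd states cancel. Equality of partition functions
does not then supply a map $\pi$ compatible with the gates. We do not
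know whether Theorem~\ref{theo:connection} has an analogue for
connection bases $(a,b)$ with $a$ arbitrary.

\subsection{Relation to the literature}

The closest earlier obstructions known to us concern encodings by
strings. Khoussainov, Nies, Rubin and Stephan \cite{KNRS07} proved
that no infinite integral domain has an automatic presentation. Beame,
Tompa and Yan \cite{BTY94} used universal hashing to prove trade-offs
between communication and space for functions such as polynomial
multiplication. For a bijection of $F$ with a product of two sets, a
bound like Theorem~\ref{theo:schmidt} is an instance of the
sum--product phenomenon \cite{BKT04}. Kontsevich's conjecture allows
an arbitrary change of basis and complex weights that can cancel, so
these arguments do not apply to it directly.

Several of our tools are borrowed. Theorem~\ref{theo:model} is
Whistler's theorem with two sorts of edges, and it rests on the work
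of Schrijver and Deligne. Lemma~\ref{lemm:count} is the character-sum
argument that S\'ark\"ozy \cite{Sar05} used for the equation $a+b=cd$,
carried out in $F\times F$. The regularity obtained from isotropic
position is what removes the contribution of the zero divisors. The
second moment in Lemma~\ref{lemm:expand} is a version for subspaces of
the leftover hash lemma \cite{ILL89}. What is new here is the passage
from an arbitrary tensor factorisation of $\C^F$ to these counting
problems, and the resulting lower bounds.

\end{document}
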